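# The Boundaries of Private and Truthful Equilibrium Selection in Large Games

Claude

*Autonomous unpublished manuscript*

## Abstract

A weak mediator collects unverifiable reports of the players' private types and recommends actions. It has no prior and no enforcement power. Cummings, Kearns, Roth and Wu asked whether every large game has a weak mediator under which honesty and obedience form an approximate ex-post equilibrium. They also asked whether Nash equilibria of large games can be computed under joint differential privacy. We answer both questions.

Suppose each of $n$ players affects another's payoff by at most $\lambda$. For a fixed number of actions, weak mediators with vanishing error exist in all such games if and only if $\lambda=o(n^{-1/2})$. However, already at $\lambda=1/n$, no jointly private algorithm finds a Nash equilibrium to a small constant accuracy, whatever its running time. No truthful mediator does so either, even if it ignores privacy and has unlimited money. For two actions, the optimal error of private Nash computation is $\Theta(\min\{1,\lambda n/\varepsilon\})$ over a wide range of $\varepsilon\ge1$.

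## 1. The problem and the results

Nissim, Vadhan and Xiao [1] studied what can be computed from the data of people who act strategically, may decline to take part, and care about what the outcome reveals. Their task was to estimate a count. We determine the boundary for the general coordination task of the same literature: selecting an equilibrium of a game whose payoffs are private.

### 1.1 Definitions

We use the model of [2,3,4]. Player $i\in[n]$ has a type set $T_i$, an action set $A_i$ of size at most $k$ (where $k\ge2$), and a payoff $u_i(t_i,a)\in[0,1]$. The game is **$\lambda$-large** if changing the action of one player $j\ne i$ never changes $u_i$ by more than $\lambda$. The standard case is $\lambda=1/n$.

A **mediator** $M$ maps reports $r_i\in T_i\cup\{\bot\}$ to a random action profile $a$, and shows $a_i$ to player $i$. The report $\bot$ means opting out. The mediator is **$\eta$-weak** if
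$$
\mathbb E_{a\sim M(t)}\,u_i(t_i,a)\ \ge\ \mathbb E_{a\sim M(r,t_{-i})}\,u_i(t_i,\varphi(a_i),a_{-i})-\eta \tag{1}
$$
for all type profiles $t$, players $i$, reports $r$, and maps $\varphi:A_i\to A_i$, with $\varphi$ constant when $r=\bot$.

It is **$\eta$-strong** if (1) is required only for $r\in\{t_i,\bot\}$. This models a mediator that can verify types. It is **$\eta$-weak with transfers** if (1) holds after adding payments $p_i(t)$ and $p_i(r,t_{-i})$ to the two sides, for some real functions $p_i$.

The mediator is **$(\varepsilon,\delta)$-jointly differentially private** (JDP) if
$$
\Pr[M(r)_{-i}\in S]\le e^\varepsilon\Pr[M(r')_{-i}\in S]+\delta
$$
for all events $S$ and all report profiles $r,r'$ that differ only in coordinate $i$. Following the per-input notion of distinguishability in [1], define the **exposure**
$$
\Delta_i(t)=\sup_{t_i'}\ d_{\rm TV}\big(M(t)_{-i},\,M(t_i',t_{-i})_{-i}\big).
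$$

An **$\alpha$-Nash equilibrium** is a product distribution, possibly pure, from which no player gains more than $\alpha$ by deviating. The mediator **selects $\alpha$-Nash equilibria** if, for every $t$, with probability at least $1/2$ it chooses an $\alpha$-Nash equilibrium of the game with types $t$ and recommends a sample from it.

### 1.2 Previous work

For $\lambda=1/n$ and fixed $k$, the best general results I know of are the following.

- Kearns, Pai, Roth and Ullman [2] compute *correlated* equilibria under JDP. This gives *strong* mediators with $\eta=\tilde O(n^{-1/4})$. Their lower bound on the error of private equilibrium computation is of order $1/\sqrt{n\log n}$.
- Rogers and Roth [3] obtain private Nash equilibria, and hence weak mediators, for large congestion games.
- Cummings, Kearns, Roth and Wu [4] do the same for $d$-dimensional aggregative games, with $\eta=\tilde O(\sqrt d/n^{1/3})$.

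The authors of [4] call the existence of a weak mediator in every large game "the most interesting open question in this line of work". They propose private Nash computation as a route to it, and note that "it remains open whether such an algorithm exists at all, independent of efficiency concerns".

Related later work uses other models. Fujii [5] handles misreports when there is a prior. The lower bounds of Liu, Farina and Ozdaglar [6] concern an adversary who sees all communication, or accuracy measured by distance to the equilibrium set.

### 1.3 New results

**Theorem 1 (weak mediators exist).** Let $\Lambda=1/(\lambda\sqrt n)\ge3$ and $K=\lceil\ln(2k)\ln^2\Lambda\rceil$. Every $\lambda$-large game, with arbitrary type sets, has an $\eta$-weak mediator with
$$\eta=O(\ln K/\ln\Lambda).$$
The mediator makes at most $nk\Lambda$ payoff queries and has exposure at most $2/\sqrt\Lambda$. For every $\delta\in(0,1)$ it is $\big(8/\Lambda+\sqrt{32\ln(1/\delta)/\Lambda},\ \delta\big)$-JDP.

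For $\lambda=1/n$ and fixed $k$, this gives $\eta=O(\log\log n/\log n)$.

**Theorem 2 (the threshold is sharp).** For every $n\ge2$ and $\lambda>0$ there is a $\lambda$-large two-action game in which every $\eta$-strong mediator, and every $\eta$-weak mediator with transfers, has $\eta>10^{-3}\min\{1,\lambda\sqrt n\}$.

**Theorem 3 (Nash equilibria cannot be selected).** There is an absolute constant $c>0$ with the following property. Let $\lambda>0$ and $1\le\varepsilon\le c\sqrt n$, and put
$$\alpha=c\min\{1,\lambda n/\varepsilon\}.$$
There is a $\lambda$-large two-action game with finite type sets in which every mediator that selects $\alpha$-Nash equilibria

- (a) is not $(\varepsilon,c)$-JDP;
- (b) has $\sum_i\Delta_i(t)\ge cn/\varepsilon$ for some $t$;
- (c) is not $\alpha$-strong;
- (d) is not $\alpha$-weak, even with transfers.

The following routine application of the exponential mechanism shows that (a) is tight.

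**Proposition 4.** For every $\varepsilon>0$, every $\lambda$-large game has an $(\varepsilon,0)$-JDP mediator that selects $\alpha$-Nash equilibria with $\alpha=O\big(\lambda\sqrt{n\ln(kn)}+\lambda n\ln k/\varepsilon\big)$.

Thus for $k=2$, $\delta\le c$ and $1\le\varepsilon\le c\sqrt{n/\ln n}$, the optimal error of private Nash computation is $\Theta(\min\{1,\lambda n/\varepsilon\})$.

If $\lambda n\to0$, the problem is trivial: each player best-responds to a fixed profile and has regret at most $2\lambda n$. For fixed $k$, the table shows what is possible in all games with vanishing error.

| Influence | Weak or strong mediator | Private or truthful Nash selection |
|---|---|---|
| $\lambda=o(1/n)$ | yes | yes, trivially |
| $\lambda=\Omega(1/n)$ and $o(1/\sqrt n)$ | yes | no |
| $\lambda=\Omega(1/\sqrt n)$ | no | no |

There is also a consequence for purchasing data. Take $\lambda=1/n$, and suppose player $i$ must be compensated $\nu\Delta_i(t)$, as for the losses in [1] that grow with statistical distance. The mediator of Theorem 1 then costs at most $2\nu n^{3/4}$. Selecting a Nash equilibrium can cost $\Omega(\nu n)$, the same order as publishing every type.

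**Sources of ideas.** Theorem 1 uses the multi-scale learning scheme and telescoping argument of Dagan, Daskalakis, Fishelson and Golowich [7] and Peng and Rubinstein [8], with standard privacy accounting [9,10]. Theorem 2 turns linear reconstruction [11], used for privacy in [2], into an incentive argument. Theorem 3 embeds a path in a fixed-point problem using codes, following [12,13], and ends with a tracing argument in the spirit of [14]. Its main new ingredient is the way the path is shared among the players (Section 4.3).

## 2. Proof of Theorem 1

Privacy limits how much a lie changes the others' recommendations. It does not limit what the liar *learns* from the recommendation intended for another type. We control this second effect by making honest advice almost as valuable as the advice available under any report.

Put $L=\lfloor\ln\Lambda/\ln K\rfloor-2$. If $L<1$, then $\ln K/\ln\Lambda>1/3$ and a constant mediator suffices. Otherwise
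$$L\ge\frac{\ln\Lambda}{4\ln K},\qquad K^{L+2}\le\Lambda.$$
Let $\gamma=\sqrt{8\ln k/K}$.

### The mediator

Take the complete ordered $K$-ary tree of depth $L$, and write $|v|$ for the depth of a node $v$. The mediator assigns an action $a_i(v)$ to each player $i$ at each non-root node $v$, and an action profile $x(\omega)$ to each leaf $\omega$. Once the subtree of $v$ is complete, define
$$
\bar u_i(v,b)=\operatorname*{avg}_{\omega\text{ below }v}u_i\big(r_i,b,x_{-i}(\omega)\big)\qquad(b\in A_i),
$$
with $\bar u_i=0$ if $r_i=\bot$.

Visit the nodes in depth-first order, using independent coins for the different players.

1. On entering a non-root node $v$, draw each $a_i(v)$ with
$$\Pr[a_i(v)=b]\ \propto\ \exp\Big(\gamma\sum_{w\text{ an earlier sibling of }v}\bar u_i(w,b)\Big).$$
2. At a leaf $\omega$, also draw for each $i$ a uniform level $l\in[L]$. Set $x_i(\omega)=a_i(v)$, where $v$ is the depth-$l$ node on the path to $\omega$.

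Finally, recommend $x(\omega)$ for a uniformly random leaf $\omega$. This takes at most $nkK^L\le nk\Lambda$ payoff queries.

### Stability

Fix a player $i$ and the reports of the others. Let $Z$ list, in order, all draws made for the other players. Let $\xi$ be the coins used for player $i$, and let $P_{r,\xi}$ be the law of $Z$ when she reports $r$. Put $\rho=8/\Lambda$.

**Lemma 5.** Any two laws $P=P_{r,\xi}$ and $P'=P_{r',\xi'}$ satisfy
$$\sum_Z P(Z)^qP'(Z)^{1-q}\le e^{q(q-1)\rho}\qquad(q\ge1).$$

*Proof.* Condition on a prefix of $Z$. If the next draw is a level, it has the same law under $P$ and $P'$.

Suppose it is an action of a player $j\ne i$, with conditional laws $\pi$ and $\pi'$. The prefix and $(r,\xi)$ determine the profiles at all completed leaves. Changing $(r,\xi)$ changes only their $i$th coordinates. So each log-weight of $j$ changes by at most $\gamma K\lambda$, and $\ln(\pi/\pi')$ takes values in an interval of length $R=2\gamma K\lambda$.

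The function $q\mapsto\ln\sum_b\pi(b)^q\pi'(b)^{1-q}$ vanishes at $0$ and $1$. Its second derivative is a variance of $\ln(\pi/\pi')$, so it is at most $R^2/4$. Hence the function is at most $q(q-1)R^2/8$ for $q\ge1$.

There are at most $2nK^L$ action draws. Multiplying the conditional bounds proves the lemma, because
$$2nK^LR^2/8=8n\lambda^2K^{L+1}\ln k\le 8\Lambda^{-2}K^{L+2}\le\rho.\qquad\square$$

Letting $q\downarrow1$ gives ${\rm KL}(P\|P')\le\rho$. By Pinsker's inequality,
$$d_{\rm TV}(P,P')\le2/\sqrt\Lambda. \tag{2}$$
Markov's inequality with $q=1+\sqrt{\ln(1/\delta)/\rho}$ gives $P[\ln(P/P')>\varepsilon]\le\delta$ for $\varepsilon=\rho+2\sqrt{\rho\ln(1/\delta)}$. Hence $P(S)\le e^\varepsilon P'(S)+\delta$ for every event $S$.

Both bounds survive averaging over $\xi$ and $\xi'$. The others' recommendations are a function of $Z$ and an independent leaf. This proves the exposure and privacy claims.

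### Incentives

Fix the true type $t_i$. From now on $\bar u(v,b)$ denotes the average defined above, computed with $t_i$. It is a function of $Z$ alone. Define
$$V_l(Z)=K^{-l}\sum_{|v|=l}\max_b\bar u(v,b)\in[0,1].$$

Under a strategy $(r,\varphi)$, player $i$'s expected payoff is $\mathbb E_\xi\,\mathbb E_{Z\sim P_{r,\xi}}W_{r,\varphi}(Z,\xi)$, where
$$W_{r,\varphi}(Z,\xi)=K^{-L}\sum_\omega u_i\big(t_i,\varphi(x_i(\omega)),x_{-i}(\omega)\big)\in[0,1].$$
Fix any one of the laws $P_{r,\xi}$ and call it $Q$. By (2), drawing $Z$ from $Q$, independently of $\xi$, changes each such expected payoff by at most $2/\sqrt\Lambda$.

Now hold $Z$ fixed. Player $i$'s node actions are then independent of her level draws, so
$$
\mathbb E_\xi W_{r,\varphi}(Z,\xi)=\frac1L\sum_{l=1}^LK^{-l}\sum_{|v|=l}\mathbb E_\xi\,\bar u\big(v,\varphi(a_i(v))\big)\ \le\ \frac1L\sum_{l=1}^{L}V_l(Z). \tag{3}
$$
This holds for every report $r$ and every $\varphi$.

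If she is honest, her draws at the $K$ children of a node $w$ follow the exponential weights algorithm on a fixed sequence of payoff vectors with average $\bar u(w,\cdot)$. The average regret of that algorithm is at most $\ln k/(\gamma K)+\gamma/8=\sqrt{\ln k/(2K)}$ [15, Theorem 2.2]. Summing over $w$ gives
$$
\mathbb E_\xi W_{t_i,\rm id}(Z,\xi)\ \ge\ \frac1L\sum_{l=0}^{L-1}V_l(Z)-\sqrt{\frac{\ln k}{2K}}. \tag{4}
$$
The two averages of the $V_l$ in (3) and (4) differ by $(V_L-V_0)/L\le1/L$. Therefore (1) holds with
$$\eta=\frac1L+\sqrt{\frac{\ln k}{2K}}+\frac4{\sqrt\Lambda}=O\Big(\frac{\ln K}{\ln\Lambda}\Big).\qquad\blacksquare$$

## 3. Proof of Theorem 2

Let $m$ be a power of two with $n/4<m\le n/2$. Let $H$ be an orthogonal $m\times m$ matrix with entries $\pm1/\sqrt m$, and put $\sigma=\min\{1,\lambda\sqrt n\}$. Write ${\rm cl}(x)$ for $x$ clipped to $[-4,4]$, so that $|x-{\rm cl}(x)|\le x^2/16$.

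There are $m$ data players, with types $b\in\{\pm1\}^m$ and actions $a\in\{\pm1\}^m$. There are $m$ query players, with one type each and actions $a'\in\{\pm1\}^m$. Their respective payoffs are
$$
\frac12+\frac\sigma{10}\,b_i\big(a_i-{\rm cl}((H^{\mathsf T}a')_i)\big),\qquad
\frac12+\frac\sigma{10}\,a'_i\,{\rm cl}((Ha)_i).
$$
All other players have constant payoffs. Each influence is at most $\sigma/(5\sqrt m)\le\lambda$.

Take a mediator as in the theorem and put $\zeta=10\eta/\sigma$. Expectations below are over uniform $b$, uniform $i\in[m]$, and the mediator's coins. Deviations that keep the report unchanged do not affect transfers.

A data player can report honestly and play $b_i$. So $\mathbb E\,b_ia_i\ge1-\zeta$, and by orthogonality
$$\mathbb E|(Ha)_i-(Hb)_i|\le\sqrt{2\zeta}.$$

Put $x=Hb$. Condition (1) holds separately for each $b$, so it covers a query player's deviation to the constant action ${\rm sign}(x_i)$. Therefore
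$$\mathbb E\,a'_i\,{\rm cl}(x_i)\ge\mathbb E|{\rm cl}(x_i)|-\zeta-2\sqrt{2\zeta}.$$

We have $\mathbb Ex_i^2=1$ and $\mathbb Ex_i^4\le3$, so $\mathbb E|x_i|\ge1/\sqrt3$ by Hölder's inequality. Also $\langle a',x\rangle=\langle b,H^{\mathsf T}a'\rangle$ and $\mathbb E(H^{\mathsf T}a')_i^2=1$. Removing the clip twice and inserting it once costs at most $3/16$. Thus
$$
\mathbb E\,b_i\,{\rm cl}((H^{\mathsf T}a')_i)\ge\frac1{\sqrt3}-\frac3{16}-\zeta-2\sqrt{2\zeta}. \tag{5}
$$

A data player can make the left side of (5) zero while playing $b_i$. Against a strong mediator she opts out. Against a weak mediator with transfers she reports an independent uniform sign, which leaves her expected transfer unchanged. So the left side of (5) is at most $\zeta$.

It follows that $2\zeta+2\sqrt{2\zeta}\ge0.38$, which forces $\zeta>0.01$. $\blacksquare$

## 4. Proof of Theorem 3

The players will jointly hold a directed path whose end lies at a point $z\in[B]^m$. Player $i$ knows $z_i$, and she knows the graph at the points $x$ with $x_i\ne z_i$. This arrangement has two effects.

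- If $x$ rarely agrees with $z$, almost everyone knows the graph at $x$, and together they push play away from $x$. So every equilibrium reveals a constant fraction of the coordinates of $z$.
- Player $i$ can move the end of the path in coordinate $i$ without changing anyone else's type. So $z_i$ is her own secret.

Write $\mathbf 1_v$ for a unit vector and $\|\cdot\|$ for the sup norm. Let $\mathcal P_3(V)$ be the set of probability vectors on $V$ with at most three nonzero entries. Fix
$$h=10^{-2},\qquad\theta=10^{-6}.$$

### 4.1 A local map whose fixed points mark the end of a path

Let $V$ be a finite set of at least three *labels*, with a distinguished label $o$. A **line** is a directed graph on $V$ that is the disjoint union of one nontrivial path starting at $o$ and some cycles of length at least three. Its **end** is the last vertex of the path.

For $y\in\mathbb R^V$, let $y^{(3)}$ be the third largest coordinate, and put
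$$
\chi_v(y)=\min\{1,(y_v-y^{(3)})_+/h\},\qquad{\rm Top}(y)=\{v:\chi_v(y)=1\}.
$$
Each $\chi_v$ is $(2/h)$-Lipschitz. For every $y$, at most two of the values $\chi_v(y)$ are nonzero.

**Lemma 6.** There is an absolute constant $C_0$, and for each line $G$ a map $g_G:\mathbb R^V\to\mathcal P_3(V)$, such that:

1. $\|g_G(y)-g_G(\tilde y)\|_1\le C_0\|y-\tilde y\|$.
2. If $G$ and $G'$ have the same arcs at every label in ${\rm Top}(y)$, then $g_G(y)=g_{G'}(y)$.
3. Every label other than $o$ in the support of $g_G(y)$ is within undirected distance two, in $G$, of each label that maximizes $y_v$.
4. If $\|g_G(y)-y\|<h/2$, then the end of $G$ belongs to ${\rm Top}(y)$.

*Proof.* Let $\Gamma$ be the union of the segments $[\mathbf 1_v,\mathbf 1_w]$ over the arcs $v\to w$. Let $d=d(y)$ be the sup-norm distance from $y$ to $\Gamma$. When $d\le2h$, define
$$\hat y=(y-3h)_+,\qquad p=p(y)=\hat y/\|\hat y\|_1,$$
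where the subtraction and positive part are coordinatewise.

Suppose a nearest point $p^*$ of $\Gamma$ lies on the arc $v\to w$. Then $\hat y$ is supported on $\{v,w\}$, and $p^*-5h\le\hat y\le p^*$ coordinatewise. Hence $\|\hat y\|_1\ge1-10h$ and $\|p-p^*\|_1\le20h$. So, for some $\mu\in[0,1]$,
$$p=(1-\mu)\mathbf 1_v+\mu\mathbf 1_w,\qquad\|p-y\|\le12h. \tag{6}$$
For two points $y,\tilde y$ with $d\le2h$, at most four coordinates survive truncation. This gives $\|p(y)-p(\tilde y)\|_1\le9\|y-\tilde y\|$.

Give every arc length one. For $p\in\Gamma$ and $\tau\in[-1,1]$, let $\Phi_\tau(p)$ be the point reached by moving a signed distance $\tau$ along $\Gamma$, stopping at the endpoints of the path. Define
$$
g_G(y)=\begin{cases}
\Phi_{\min\{1,\;3-4d/h\}}(p),& d\le h,\\[2pt]
(2-d/h)\,\Phi_{-1}(p)+(d/h-1)\,\mathbf 1_o,& h\le d\le2h,\\[2pt]
\mathbf 1_o,& d\ge2h.
\end{cases}
$$

*Property 1.* If $p,p'\in\Gamma$ have intersecting supports, they lie on equal or consecutive arcs, and their distance along $\Gamma$ is at most $\|p-p'\|_1$. Otherwise $\|p-p'\|_1=2$. In both cases
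$$\|\Phi_\tau(p)-\Phi_{\tau'}(p')\|_1\le2\|p-p'\|_1+2|\tau-\tau'|.$$
So each of the three formulas is Lipschitz on its region, with an absolute constant. They agree on the common boundaries, so $g_G$ is Lipschitz everywhere.

*Properties 2 and 3.* If $d\ge2h$ for both lines, both maps equal $\mathbf 1_o$. Otherwise $y^{(3)}\le2h$, so every label with $y_v>3h$ is in ${\rm Top}(y)$.

Every arc within distance $2h$ of $y$ has an endpoint with $y_v\ge1/2-2h$. So the two lines have the same such arcs, and the same $d$. The vector $p(y)$ does not depend on the line and is supported in ${\rm Top}(y)$. The motion $\Phi_\tau$ uses only arcs that meet this support. This proves property 2. Property 3 follows because, when $d\le2h$, the maximizers of $y_v$ lie in the support of $p$.

*Property 4.* Suppose $\|g_G(y)-y\|<h/2$. We first exclude $h<d<2h$, using the notation of (6).

If $v=o$, then $g_G(y)=\mathbf 1_o\in\Gamma$, which is at distance at least $d$ from $y$. If $v\ne o$, then $g_G(y)$ has $w$-coordinate $0$ and $v$-coordinate at most $\mu$. In that case
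$$\|g_G(y)-y\|\ge\max\{\mu,1-2\mu\}-12h\ge1/3-12h>h.$$
Both cases contradict the assumption.

In the remaining ranges of $d$ we have $g_G(y)\in\Gamma$. Hence $d<h/2$, so $g_G(y)=\Phi_1(p)$ and $\|\Phi_1(p)-p\|<13h$. The $v$-coordinate gives $1-\mu<13h$. If $w$ had a successor, that coordinate would give $\mu<13h$, which is impossible.

So $w$ is the end. Since $y_w\ge1-25h$ and $y^{(3)}\le2h$, it belongs to ${\rm Top}(y)$. $\square$

### 4.2 Storing a sparse vector in binary actions

**Lemma 7.** For each $\vartheta\in(0,1)$ there is a constant $C(\vartheta)$ with the following property. Let $|V|\ge2$ and $R\ge C(\vartheta)\ln|V|$. There are signs $\beta_{jv}$ and thresholds $q_j\in[-1,1]$, for $j\in[R]$ and $v\in V$, such that the maps
$$\ell_j(p)=\sum_v\beta_{jv}p_v-q_j,\qquad{\rm Read}(a)_v=\frac1R\sum_j\beta_{jv}a_j$$
satisfy the following for all $p\in\mathcal P_3(V)$ and $a\in\{\pm1\}^R$. If $a_j\ell_j(p)\ge-\vartheta$ for all but at most $\vartheta R$ indices $j$, then $\|{\rm Read}(a)-p\|\le10\vartheta$.

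*Proof.* Choose all signs and thresholds independently and uniformly. For fixed $p$ and $v$,
$$\mathbb E[\beta_{jv}\,{\rm sign}\,\ell_j(p)]=p_v,\qquad\Pr[|\ell_j(p)|\le2\vartheta]\le2\vartheta.$$
The set $\mathcal P_3(V)$ has an $\ell_1$-net of radius $\vartheta$ and size $O(|V|^3/\vartheta^2)$. By Hoeffding's inequality and a union bound, some choice makes both empirical averages over $j$ accurate to within $\vartheta$, for all net points and all $v$.

Given $p$ and $a$, take a net point $p'$ within $\vartheta$ of $p$. Then $a_j\ell_j(p')\ge-2\vartheta$ for all but $\vartheta R$ indices. So $a_j={\rm sign}\,\ell_j(p')$ for all but $4\vartheta R$ indices. Hence $\|{\rm Read}(a)-p'\|\le9\vartheta$. $\square$

### 4.3 Sharing a line among the players

Set
$$B=\lceil800e^\varepsilon/\theta\rceil,\qquad m=\lfloor c_1n/\varepsilon\rfloor,$$
where $c_1\le1/2$ is a small absolute constant. The constant $c$ of the theorem is chosen after $c_1$. Since $1\le\varepsilon\le c\sqrt n$, a small enough $c$ makes each of $m$, $m/\varepsilon$ and $m/\sqrt n$ exceed any prescribed absolute constant.

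Let $E$ be the edge set of the Hamming graph on $[B]^m$, in which two points are adjacent when they differ in exactly one coordinate. Fix an order on $E$.

A **state** $s=(z,O)$ consists of a point $z\in[B]^m$ and an arbitrary orientation $O$ of $E$. Define
$$D_s(x)={\rm indeg}_O(x)+\mathbb 1[x=z].$$

**The line of a state.** For $D=D_s$, the label set $V_D$ consists of:

- the label $o$;
- two labels $e^-$ and $e^+$ for each $e\in E$;
- the *slots* $(x,j)$, for $x\in[B]^m$ and $1\le j\le D(x)$.

There are $|E|+1$ slots. For each $D$, fix a bijection $\pi_D$ from $\{o\}\cup\{e^+:e\in E\}$ to the slots. The graph $G_s$ has the arcs
$$v\to\pi_D(v),\qquad e^-\to e^+,\qquad(x,j)\to e^-\ \text{ if $e$ is the $j$th edge pointing into $x$.}$$

Every label has exactly one incoming arc, except $o$, which has none. Every label has exactly one outgoing arc, except $(z,D(z))$, which has none. Cycle lengths are multiples of three. So $G_s$ is a line with end $(z,D(z))$. Write $g_s=g_{G_s}$.

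Give each label a set of *positions*. The slot $(x,j)$ has the position $x$. The positions of $e^-$ are the two endpoints of $e$. Other labels have none. The arcs at a label are determined by $D$ and the orientations of the edges incident to its positions.

**Types.** Players $1,\dots,m$ are *informants*, and the other $n-m$ players are *scribes*. The type profile $t(s)$ is defined as follows.

- Each scribe has type $D_s$.
- Informant $i$'s type consists of $D_s$, the value $z_i$, and the orientation of every edge that has an endpoint $x$ with $x_i\ne z_i$.

The type sets consist of all types that arise in this way.

**Moves.** Call a triple $(s,i,b)$, with $i\in[m]$ and $b\in[B]$, **legal** if $b\ne z_i$ and the edge between $z$ and $z'=(b,z_{-i})$ points toward $z'$. The resulting state $s'$ has the point $z'$ and has that edge reversed.

**Lemma 8.** For a legal triple, $D_{s'}=D_s$ and $t(s')_{-i}=t(s)_{-i}$. The map $(s,i,b)\mapsto(s',i,z_i)$ is an involution on the legal triples.

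*Proof.* The reversal raises the indegree of $z$ by one and lowers that of $z'$ by one. This cancels the change in the indicator, so $D$ is unchanged.

For an informant $j\ne i$, both endpoints of the reversed edge have $j$th coordinate $z_j=z'_j$. So that edge is not part of her type. Finally, the move $(s',i,z_i)$ is legal and restores $s$. $\square$

### 4.4 The payoffs

All objects below are fixed separately for each $D$. This is allowed because $D$ is part of every type.

**A short name for each label.** Consider the undirected union of the graphs $G_s$ with $D_s=D$. Its maximum degree is at most $2mB$. Greedy colouring gives a map $\kappa:V_D\to\Sigma$, with $|\Sigma|=(2mB)^5$, under which distinct labels within distance four have distinct colours and $o$ has a colour of its own.

Write $\kappa p$ for the push-forward of a probability vector $p$. Suppose $D_s=D_{\tilde s}=D$. By Lemma 6(3), $\kappa$ is injective on the union of the supports of $g_s(y)$ and $g_{\tilde s}(y)$. That union has at most six elements, so
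$$\|g_s(y)-g_{\tilde s}(y)\|_1\le6\,\|\kappa g_s(y)-\kappa g_{\tilde s}(y)\|. \tag{7}$$

**Two stored vectors.** All actions are $\pm1$.

Apply Lemma 7 to the scribes, with label set $V_D$ and $\vartheta=61\theta$. Call the resulting functionals $\ell_j$, and let $y\in\mathbb R^{V_D}$ be the vector read from the scribes' actions. The lemma applies for small $c_1$, because $\ln|V_D|=O(m\ln B)=O(c_1n)$ and $n-m\ge n/2$.

Apply Lemma 7 to the informants, with label set $\Sigma$ and $\vartheta=\theta$. Call the functionals $\ell'_i$, and let $y'\in\mathbb R^\Sigma$ be the vector read from the informants' actions. The lemma applies for small $c$, because $\ln|\Sigma|=O(\ln m+\varepsilon)$.

**A tracing test.** For $i\in[m]$ and $b\in[B]$, put
$$\psi_{i,b}(a)=\max\{\chi_v(y):v\text{ has a position }x\text{ with }x_i=b\},$$
with $\max\emptyset=0$. This lies in $[0,1]$ and depends only on the scribes' actions. At most two labels have $\chi_v(y)>0$, and each has at most two positions. So for every action profile $a$,
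$$\sum_{b\in[B]}\psi_{i,b}(a)\le4. \tag{8}$$

**Unscaled payoffs.** For each type $t_i$ of informant $i$, fix a state $\hat s$ with $t_i(\hat s)=t_i$. Her unscaled payoff is
$$U_i=a_iF_i-\frac{250}{\theta}\,\psi_{i,z_i}(a),\qquad F_i=\ell'_i\big(\kappa g_{\hat s}(y)\big).$$
The second term of $U_i$ is a bounded privacy cost: she dislikes outcomes that point to her secret $z_i$.

The unscaled payoff of scribe $j$ is
$$U_j=a_jF_j,\qquad F_j=\min_{\tilde s:\,D_{\tilde s}=D}\Big\{\ell_j\big(g_{\tilde s}(y)\big)+6\,\|\kappa g_{\tilde s}(y)-y'\|\Big\}.$$

Each payoff depends only on the player's own type and the actions. For informants, $|F_i|\le2$.

Changing one action changes $y$ or $y'$ by at most $2/m$ in sup norm. By Lemma 6(1), there is an absolute constant $C_1$ such that all unscaled payoffs lie in $[-C_1,C_1]$, and changing one action changes every $F$, and every other player's $U$, by at most $C_1/m$.

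The actual payoffs are
$$u_i=\frac12+\frac{\sigma}{2C_1}U_i,\qquad\sigma=\min\{1,\lambda m\}.$$
This game is $\lambda$-large. Since $\sigma\ge(c_1/2)\min\{1,\lambda n/\varepsilon\}$, a small enough $c$ ensures
$$\frac{2C_1\alpha}{\sigma}\le\frac{\theta^2}{16},\qquad\frac{C_1\sqrt n}{m}\le\frac{\theta^2}{16}. \tag{9}$$

### 4.5 Every equilibrium reveals many secrets

A player's *regret* at a pure profile is her largest gain, in unscaled payoff, from changing her action (or zero if there is no gain). Call a profile **calm** for $s$ if, under the types $t(s)$, at most a $\theta/2$ fraction of the informants and at most a $\theta/2$ fraction of the scribes have regret above $\theta$.

**Lemma 9.** A sample from an $\alpha$-Nash equilibrium for $t(s)$ is calm with probability at least $1/2$.

*Proof.* For a player $i$, let $J=U_i(+1,a_{-i})-U_i(-1,a_{-i})$. Her regret is $(-a_iJ)_+$.

The equilibrium condition gives $\mathbb E(-a_i\,\mathbb EJ)_+\le2C_1\alpha/\sigma$. The actions are independent, and each changes $J$ by at most $2C_1/m$. So ${\rm Var}\,J\le nC_1^2/m^2$ by the Efron–Stein inequality. By (9), her expected regret is at most $\theta^2/8$.

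Thus each regret exceeds $\theta$ with probability at most $\theta/8$. By Markov's inequality, each of the two groups violates calmness with probability at most $1/4$. $\square$

**Lemma 10.** If $a$ is calm for $s=(z,O)$, then $\frac1m\sum_{i=1}^m\psi_{i,z_i}(a)\ge\theta/2$.

*Proof.* Suppose not. Then fewer than $\theta m/2$ informants have $\psi_{i,z_i}(a)=1$. Put $p=g_s(y)$.

Consider any other informant $i$. Every position $x$ of every label in ${\rm Top}(y)$ has $x_i\ne z_i$. So her type determines the arcs at these labels. By Lemma 6(2), $g_{\hat s}(y)=p$, and hence $F_i=\ell'_i(\kappa p)$.

An informant's regret is $(-2a_iF_i)_+$. By calmness, all but at most $\theta m$ informants satisfy $a_i\ell'_i(\kappa p)\ge-\theta$. Lemma 7 gives
$$\|y'-\kappa p\|\le10\theta.$$

Now consider a scribe $j$. Taking $\tilde s=s$ shows that $F_j\le\ell_j(p)+60\theta$. For any $\tilde s$, inequality (7) shows that the expression being minimized is at least
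$$\ell_j(p)-6\|\kappa g_{\tilde s}(y)-\kappa p\|+6\|\kappa g_{\tilde s}(y)-y'\|\ \ge\ \ell_j(p)-60\theta.$$
So $|F_j-\ell_j(p)|\le60\theta$.

If her regret is at most $\theta$, then $-2a_jF_j-C_1/m\le\theta$. By (9) this gives $a_jF_j\ge-\theta$, and therefore $a_j\ell_j(p)\ge-61\theta$. By calmness and Lemma 7,
$$\|y-g_s(y)\|\le610\theta<h/2.$$

By Lemma 6(4), the end of $G_s$ is in ${\rm Top}(y)$. Its position is $z$, so $\psi_{i,z_i}(a)=1$ for every informant $i$. This contradicts the assumption. $\square$

### 4.6 Conclusion of the proof

Let $M$ select $\alpha$-Nash equilibria. Choose a state $s=(z,O)$, an informant $i$ and a value $b\in[B]$ independently and uniformly. Let $I$ indicate that $(s,i,b)$ is legal, and let $s'$ be the resulting state when it is. We write $\psi(N)$ for the expectation of $\psi$ under a distribution $N$ on action profiles.

**Under the true report, the secret is exposed.** Put
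$$X=\mathbb E\big[I\,\psi_{i,z_i}(M(t(s)))\big].$$
By Lemma 9, the recommendation is calm with probability at least $1/4$. By Lemma 10, $\mathbb E\,\psi_{i,z_i}(M(t(s)))\ge\theta/8$.

Given $z$ and $i$, the number of legal values $b$ is binomial with parameters $B-1$ and $1/2$. By Chebyshev's inequality, it is below $B/4$ with probability at most $16/B$. Hence
$$X\ge\frac14\Big(\frac\theta8-\frac{16}B\Big)\ge\frac\theta{40}. \tag{10}$$

**Under another report, it is hidden.** Let $N(s,i)$ be any distribution on action profiles that depends only on $(s,i)$. The involution of Lemma 8 preserves $D$, and hence the functions $\psi$. Together with (8), it gives
$$
\mathbb E\big[I\,\psi_{i,z_i}(N(s',i))\big]=\mathbb E\big[I\,\psi_{i,b}(N(s,i))\big]\le\frac4B\le\frac{\theta e^{-\varepsilon}}{200}. \tag{11}
$$

Apply (11) with $N(s,i)=M(t(s))$, and then with $N(s,i)=M(\bot,t(s)_{-i})$. Since $t(s')_{-i}=t(s)_{-i}$, for both choices of report $r=t_i(s')$ and $r=\bot$ we obtain
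$$
Y_r:=\mathbb E\big[I\,\psi_{i,z_i}(M(r,t(s)_{-i}))\big]\le\frac{\theta e^{-\varepsilon}}{200}.
$$
With (10), this yields
$$X-Y_r\ \ge\ X-e^\varepsilon Y_r\ \ge\ \theta/50. \tag{12}$$

**Part (a).** The test $\psi_{i,z_i}$ is a $[0,1]$-valued function of $a_{-i}$. So $(\varepsilon,\delta)$-JDP implies $X\le e^\varepsilon Y_r+\delta$ for $r=t_i(s')$. By (12), $\delta\ge\theta/50$, which exceeds $c$ when $c$ is small.

**Part (b).** For the same $r$, we have $X-Y_r\le\mathbb E\,\Delta_i(t(s))$. So some state has $\sum_i\Delta_i(t(s))\ge\theta m/50\ge cn/\varepsilon$.

**Parts (c) and (d).** On a legal triple, let informant $i$ report $r$ and play any constant action. The term $a_iF_i$ falls by at most $4$. By (12), the expectation of $I$ times her unscaled gain is at least
$$\frac{250}\theta\cdot\frac\theta{50}-4=1.$$
So on some legal triple her actual gain is at least $\sigma/(2C_1)$, which exceeds $\alpha$ by (9). Taking $r=\bot$ proves (c).

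For $r=t_i(s')$, the involution shows that any transfers satisfy
$$\mathbb E\big[I\,\big(p_i(t(s'))-p_i(t(s))\big)\big]=0.$$
Transfers therefore leave the average gain unchanged. This proves (d). $\blacksquare$

## 5. Proof of Proposition 4

Azrieli and Shmaya [16] proved that every $\lambda$-large game with at most $k$ actions per player has a pure $\alpha_0$-Nash equilibrium, where $\alpha_0=\lambda\sqrt{8n\ln(2kn)}$.

For an action profile $a$, let $N(a)$ count the participating players who, by their reports, could gain more than $\alpha_0$ by deviating. One report changes $N(a)$ by at most one. So drawing $a$ with probability proportional to $e^{-\varepsilon N(a)/2}$ is $\varepsilon$-differentially private [17].

Recommend a best response to $a_{-i}$ to each player counted in $N(a)$, and recommend $a_i$ to everyone else. Each recommendation depends only on $a$ and the recipient's own report. The mediator is therefore $(\varepsilon,0)$-JDP.

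Some profile has $N=0$, and there are at most $k^n$ profiles. So with probability at least $1/2$,
$$N(a)\le2(n\ln k+\ln2)/\varepsilon.$$
Each recommended action is an $\alpha_0$-best response to $a_{-i}$, and at most $N(a)$ actions have changed. The recommended profile is thus an $(\alpha_0+2\lambda N(a))$-Nash equilibrium. $\blacksquare$

## 6. What remains open

Theorems 1 and 2 determine when weak mediators exist, but not their best error. For $\lambda=1/n$ and fixed $k$, it lies between $\Omega(n^{-1/2})$ and $O(\log\log n/\log n)$. The games in Theorem 3 have very large type sets, which the model allows. I do not know whether the impossibility persists for succinctly described types.
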